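\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Shock profiles under periodic perturbations]{A short proof of the asymptotic stability of scalar viscous shock profiles under periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xin, Yuan and Yuan proved that a shock profile of a convex scalar viscous conservation law is exponentially stable in $L^\infty(\R)$ under large, asymptotically periodic perturbations of zero average, and they found a formula for the resulting shift. This paper gives a short proof of their theorem, including the exponential rate and the formula. The proof uses neither an ansatz nor a time-dependent shift. Outside a space-time cone, the anti-derivative of the solution is exponentially close to two affine functions, and these determine the shift. One explicit barrier then carries the estimate into the cone.
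\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Let $f$ be a smooth, strictly convex function and let $\nu>0$ be fixed. We study the large-time behavior of the solution to
\begin{equation}\label{CL}
\p_t u+\p_x f(u)=\nu\p_x^2u,\qquad u(x,0)=u_0(x),\qquad x\in\R,\ t>0,
\end{equation}
when $u_0\in L^\infty(\R)$ is asymptotically periodic at each end of the line. Precisely, for some constants $\ub_l>\ub_r$ and $C_0,\beta_0>0$,
\begin{equation}\label{data}
\begin{cases}
|u_0(x)-\ub_l-w_{0l}(x)|\le C_0e^{\beta_0x},\\
|u_0(x)-\ub_r-w_{0r}(x)|\le C_0e^{-\beta_0x},
\end{cases}\qquad x\in\R,
\end{equation}
where, for $i=l,r$,
\begin{equation}\label{mean}
w_{0i}\in L^\infty(\R)\ \text{ has period } p_i>0,\qquad \int_0^{p_i}w_{0i}(x)\,dx=0.
\end{equation}

We take the classical well-posedness theory for granted; see \cite{Oleinik,FS,Serre}. For any smooth flux and any bounded data, \eqref{CL} has a unique bounded solution. It is smooth for $t>0$, it satisfies $|u|\le\|u_0\|_{L^\infty}$, and it obeys Duhamel's formula
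\begin{equation}\label{Duhamel}
u(t)=K_h*u(t-h)-\int_0^h\p_xK_\tau*f(u(t-\tau))\,d\tau,\qquad 0<h\le t,
\end{equation}
where $K_\tau(x)=(4\pi\nu\tau)^{-1/2}e^{-x^2/(4\nu\tau)}$. For $i=l,r$, we write $u_i$ for the solution with data $\ub_i+w_{0i}$. It has period $p_i$ by uniqueness, and average $\ub_i$ at all times by \eqref{Duhamel}.

The states $\ub_l$ and $\ub_r$ are joined by a decreasing traveling wave $\phi(x-st)$, the shock profile, for which $\phi(-\infty)=\ub_l$, $\phi(+\infty)=\ub_r$ and
\begin{equation}\label{profile}
\nu\phi'=f(\phi)-f(\ub_l)-s(\phi-\ub_l),\qquad s=\frac{f(\ub_l)-f(\ub_r)}{\ub_l-\ub_r}.
\end{equation}
It is unique up to translation, and we fix any one translate.

\medskip

For localized perturbations, the stability of $\phi$ goes back to Il'in-Ole\u{\i}nik \cite{IO} in $L^\infty$, and Freist\"uhler-Serre \cite{FS} established it in $L^1$. In that setting the excess mass determines the shift. Engelberg-Schochet \cite{ES} allowed non-integrable perturbations vanishing at infinity, with a shift depending on time.

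Data of the form \eqref{data} were treated by Xin-Yuan-Yuan \cite{XYY}, who discovered that the oscillations contribute to the shift although their averages vanish. For related results in several dimensions and for the Navier-Stokes equations, see Yuan \cite{Yuan} and Huang-Yuan \cite{HY}. Recently, Ding-Yuan-Yuan \cite{DYY} characterized the bounded perturbations for which the solution approaches a moving shock, with estimates uniform in $\nu$. They work with the associated Hamilton-Jacobi equation, and combine a shock position defined by a zero-mass condition, a smooth minimum of two potentials and a weighted estimate. When the anti-derivative of the perturbation has almost periodic tails, \cite[Theorem 1.2(3)]{DYY} gives convergence to a fixed translate of $\phi$, stated without a rate.

\medskip

Our purpose is to give a short proof of the main theorem of \cite{XYY}.

\begin{Thm}[{\cite[Theorem 1.1]{XYY}}]\label{Thm}
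Let $\nu>0$ and $\ub_l>\ub_r$, and let $u_0\in L^\infty(\R)$ satisfy \eqref{data} and \eqref{mean}. There are constants $C,\mu>0$ such that the bounded solution to \eqref{CL} obeys
\begin{equation}\label{main}
\sup_{x\in\R}|u(x,t)-\phi(x-st-X_\infty)|\le Ce^{-\mu t},\qquad t>0.
\end{equation}
Here $X_\infty=(X_{\infty,1}+X_{\infty,2})/(\ub_l-\ub_r)$, with
\begin{align}
X_{\infty,1}&=\int_{-\infty}^0(u_0-\phi-w_{0l})\,dx+\int_0^{+\infty}(u_0-\phi-w_{0r})\,dx,\label{X1}\\
X_{\infty,2}&=d_r-d_l,\label{X2}
\end{align}
and, for $i=l,r$,
\begin{equation}\label{di}
d_i=\frac1{p_i}\int_0^{p_i}\!\!\int_0^xw_{0i}(y)\,dy\,dx-\int_0^{+\infty}\frac1{p_i}\int_0^{p_i}\big[f(u_i)-f(\ub_i)\big]\,dx\,dt.
\end{equation}
\end{Thm}

As in \cite{XYY}, no smallness is assumed, and the constants may depend on $f$, $\nu$ and the data.

\medskip

The \textbf{obstacle} is that the anti-derivative of $u-\phi$ does not decay as $|x|\to\infty$, so it cannot lie below a decaying barrier on the whole line. In \cite{XYY}, decay is restored by subtracting an ansatz that joins $u_l$ to $u_r$ along a curve. One then has to solve an ODE for the curve, find its limit, estimate the error of the ansatz, and obtain time-independent far-field bounds on $u$ to control the drift in the resulting linear equation.

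The \textbf{key observation} here is that the barrier is needed only in a cone $|x-st|\le ct$. For large $c$, the solution outside the cone is governed by $u_l$ and $u_r$, and the anti-derivative of the perturbation is exponentially small \emph{in time}. A barrier that decays slowly in space is therefore large enough on the sides of the cone. Moreover, the anti-derivative of the profile itself provides such a barrier for the nonlinear equation, so the drift requires no study. None of the four steps above remains. Apart from well-posedness, we use only the maximum principle and the Poincar\'e inequality.

Several ingredients are borrowed. Applying the maximum principle to the anti-derivative, with an exponential auxiliary function, is the method of \cite{IO}, also followed in \cite{XYY}. The interpretation of the shift as a difference of limiting constants of two potentials appears in \cite{DYY}. Our use of convexity is a variant of a standard device for Hamilton-Jacobi equations, in which a solution is mixed with a strict subsolution (here, a constant); see Ishii \cite{Ishii}. What this paper adds is the reduction to a cone and the explicit barrier \eqref{barrier}.

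\section{Preliminaries and barrier}

In this section we normalize the problem, introduce the anti-derivatives and the barrier, and state the two propositions on which Theorem \ref{Thm} rests. The letter $C$ and the symbol $O(\cdot)$ refer to constants independent of $x$ and $t$.

Put $u_*=(\ub_l+\ub_r)/2$. Replace $u(x,t)$ by $u(x+st,t)-u_*$, do the same for $u_l$ and $u_r$, subtract $u_*$ from $\phi$, $\ub_l$ and $\ub_r$, and replace $f(v)$ by $f(v+u_*)-f(\ub_l)-s(v+u_*-\ub_l)$. This preserves \eqref{CL} and \eqref{X1}. It also preserves \eqref{di}, because $u_i-\ub_i$ has zero average. Hence we assume from now on that
\begin{equation}\label{normal}
s=0,\qquad M:=\ub_l=-\ub_r>0,\qquad f(\ub_l)=f(\ub_r)=0,\qquad \nu\phi'=f(\phi).
\end{equation}
Strict convexity gives $\kappa:=-f(0)>0$. Since $f$ lies above its tangents,
\begin{equation}\label{convex}
vf'(v)-f(v)\ge\kappa,\qquad v\in\R.
\end{equation}
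In particular $f'(\ub_l)>0>f'(\ub_r)$, so the ODE in \eqref{normal} yields, for some $\gamma>0$,
\begin{equation}\label{tails}
|\phi(x)-\ub_l|\le Ce^{\gamma x},\qquad|\phi(x)-\ub_r|\le Ce^{-\gamma x},\qquad x\in\R.
\end{equation}

We define the anti-derivative of $u$ by
\begin{equation*}
U(x,0)=\int_0^xu_0(y)\,dy,\qquad U(t)=K_t*U(0)-\int_0^tK_\tau*f(u(t-\tau))\,d\tau.
\end{equation*}
It is continuous for $t\ge0$, with $|U|\le C(1+|x|+t)$. By \eqref{Duhamel} we have $\p_xU=u$, and then $\p_tU=\nu\p_xu-f(u)$. So for $t>0$, $U$ is a smooth solution to
\begin{equation}\label{HJ}
\cN[U]:=\p_tU+f(\p_xU)-\nu\p_x^2U=0.
\end{equation}
Let $U_l$ and $U_r$ be obtained from $u_l$ and $u_r$ in the same way.

\begin{Lem}\label{Lem-periodic}
For $i=l,r$, the time integral in \eqref{di} converges, and with $\alpha_i=4\pi^2\nu/p_i^2$,
\begin{equation*}
|U_i(x,t)-\ub_ix-d_i|\le Ce^{-\alpha_it},\qquad x\in\R,\ t\ge0.
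\end{equation*}
\end{Lem}

This follows from the basic $L^2$ estimate; the proof is in Appendix \ref{App}.

\medskip

Next, set
\begin{equation*}
m_l=\int_{-\infty}^0(u_0-\ub_l-w_{0l})\,dx,\qquad m_r=\int_0^{+\infty}(u_0-\ub_r-w_{0r})\,dx,
\end{equation*}
and choose the following anti-derivative of the shifted profile $\varphi(x):=\phi(x-X_\infty)$:
\begin{equation}\label{Phi-l}
\Phi(x):=\ub_lx+d_l-m_l+\int_{-\infty}^{x-X_\infty}(\phi-\ub_l)\,dy.
\end{equation}
Then $\Phi'=\varphi$ and $\nu\Phi''=f(\varphi)$, so $\Phi$ is a steady solution to \eqref{HJ}. Its slope decreases from $M$ to $-M$. Therefore $\Phi$ has a maximum, and $\Lambda:=\Phi-\max\Phi$ satisfies
\begin{equation}\label{Lambda}
\Lambda(0)-M|x|\le\Lambda(x)\le0,\qquad x\in\R.
\end{equation}
The barrier is
\begin{equation}\label{barrier}
B(x,t):=A\exp\Big\{\delta\Big(\Lambda(x)-\frac{\kappa t}2\Big)\Big\},
\end{equation}
with constants $A,\delta>0$ to be chosen. It is used to pass from the first of the following propositions to the second.

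\begin{Prop}\label{Prop-out}
There are constants $c,\alpha,C_1>0$ such that
\begin{equation}\label{out}
|U(x,t)-\Phi(x)|\le C_1e^{-\alpha t},\qquad |x|\ge ct,\ t\ge0.
\end{equation}
\end{Prop}

\begin{Prop}\label{Prop-in}
There are constants $A,\lambda>0$ such that
\begin{equation}\label{in}
|U(x,t)-\Phi(x)|\le Ae^{-\lambda t},\qquad x\in\R,\ t\ge0.
\end{equation}
\end{Prop}

Section \ref{Sec-shock} begins by deriving Theorem \ref{Thm} from Proposition \ref{Prop-in}. The two propositions are then proved in Sections \ref{Sec-out} and \ref{Sec-in}.

\section{Stability of shock profiles}\label{Sec-shock}

\begin{proof}[Proof of Theorem \ref{Thm}]
Write \eqref{Duhamel} for $u$ and for the steady solution $\varphi$, subtract, and integrate by parts in the first term:
\begin{equation*}
u(t)-\varphi=\p_xK_h*\big(U(t-h)-\Phi\big)-\int_0^h\p_xK_\tau*\big(f(u(t-\tau))-f(\varphi)\big)\,d\tau.
\end{equation*}
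Here $\|\p_xK_\tau\|_{L^1}=(\pi\nu\tau)^{-1/2}$ and $f(u)-f(\varphi)$ is bounded. Thus \eqref{in} gives
\begin{equation*}
\|u(t)-\varphi\|_{L^\infty}\le C\big(h^{-1/2}e^{-\lambda t}+h^{1/2}\big),\qquad 0<h\le1\le t,
\end{equation*}
with $C$ independent of $h$. The choice $h=e^{-\lambda t}$ proves \eqref{main} for $t\ge1$, with $\mu=\lambda/2$. For $t\le1$, \eqref{main} holds because $u$ and $\phi$ are bounded.
\end{proof}

\subsection{Decay outside the cone}\label{Sec-out}

We use the maximum principle in the following form \cite[Chapter 2, Section 4]{Friedman}. Let $z$ be continuous on $\R\times[0,T]$ and smooth for $t>0$, with $z\le C(1+|x|)$. If $z(\cdot,0)\le0$ and $\p_tz+a\p_xz-\nu\p_x^2z\le0$, where $a$ is bounded and continuous for $t>0$, then $z\le0$.

\begin{proof}[Proof of Proposition \ref{Prop-out}]
\emph{Step 1. The asymptotes of $U$.} Let $L$ be the maximum of $|f'|$ on a compact interval containing the values of $u$, $u_l$ and $u_r$. By \eqref{HJ}, the function $Z=U-U_l+m_l$ solves
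\begin{equation*}
\p_tZ+a\p_xZ-\nu\p_x^2Z=0,\qquad a=\int_0^1f'\big(u_l+\rho(u-u_l)\big)\,d\rho\in[-L,L].
\end{equation*}
By \eqref{data},
\begin{equation*}
|Z(x,0)|=\Big|\int_{-\infty}^x(u_0-\ub_l-w_{0l})\,dy\Big|\le\frac{C_0}{\beta_0}e^{\beta_0x}.
\end{equation*}
Put $\sigma=L+\nu\beta_0$ and $E=\frac{C_0}{\beta_0}e^{\beta_0(x+\sigma t)}$. Then $\p_tE+a\p_xE-\nu\p_x^2E=\beta_0(L+a)E\ge0$, so the maximum principle applies to $\pm Z-E$. This, and the symmetric argument for $U_r$, give
\begin{equation*}
|U-U_l+m_l|\le\frac{C_0}{\beta_0}e^{\beta_0(x+\sigma t)},\qquad
|U-U_r-m_r|\le\frac{C_0}{\beta_0}e^{\beta_0(-x+\sigma t)}.
\end{equation*}
Take $c=\sigma+1$ and $\alpha=\min\{\beta_0,\alpha_l,\alpha_r,\gamma c\}$. With Lemma \ref{Lem-periodic} we obtain
\begin{equation}\label{asymptotes}
U(x,t)=\begin{cases}
\ub_lx+d_l-m_l+O(e^{-\alpha t}),& x\le-ct,\\
\ub_rx+d_r+m_r+O(e^{-\alpha t}),& x\ge ct.
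\end{cases}
\end{equation}

\emph{Step 2. The asymptotes of $\Phi$.} Let $n=\int_{-\infty}^0(\phi-\ub_l)\,dy+\int_0^{+\infty}(\phi-\ub_r)\,dy$. For every $\xi\in\R$,
\begin{equation*}
\int_{-\infty}^\xi(\phi-\ub_l)\,dy=n-(\ub_l-\ub_r)\xi-\int_\xi^{+\infty}(\phi-\ub_r)\,dy.
\end{equation*}
The definition of the shift says precisely that
\begin{equation*}
(\ub_l-\ub_r)X_\infty=(m_l+m_r-n)+(d_r-d_l).
\end{equation*}
Taking $\xi=x-X_\infty$, we can therefore rewrite \eqref{Phi-l} as
\begin{equation}\label{Phi-r}
\Phi(x)=\ub_rx+d_r+m_r-\int_{x-X_\infty}^{+\infty}(\phi-\ub_r)\,dy.
\end{equation}
By \eqref{tails}, the integral in \eqref{Phi-l} is $O(e^{-\gamma ct})$ for $x\le-ct$, and the one in \eqref{Phi-r} is $O(e^{-\gamma ct})$ for $x\ge ct$. Comparing with \eqref{asymptotes} proves \eqref{out}.
\end{proof}

\subsection{Decay inside the cone}\label{Sec-in}

\begin{proof}[Proof of Proposition \ref{Prop-in}]
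Let $A=C_1e^{-\Lambda(0)}$ and $Q=\max_{|v|\le2M}|f''(v)|$. Then fix $\delta\in(0,1]$ so small that
\begin{equation}\label{delta}
\delta\Big(Mc+\frac\kappa2\Big)\le\alpha,\qquad\delta A\le1,\qquad\delta M^2(\nu+QA)<\frac\kappa2.
\end{equation}

\emph{Step 1. The barrier dominates on the sides.} For $|x|=ct$, it follows from \eqref{Lambda}, \eqref{delta} and \eqref{out} that
\begin{equation}\label{sides}
B\ge Ae^{\Lambda(0)}e^{-\delta(Mc+\kappa/2)t}\ge C_1e^{-\alpha t}\ge|U-\Phi|.
\end{equation}

\emph{Step 2. $\Phi+B$ is a strict supersolution and $\Phi-B$ is a strict subsolution.} Write $b=\delta B$, so that $0<b\le\delta A\le1$. Since $\Lambda'=\varphi$ and $\nu\varphi'=f(\varphi)$,
\begin{equation*}
\p_tB=-\frac\kappa2\,b,\qquad\p_xB=b\varphi,\qquad\nu\p_x^2B=b\big(f(\varphi)+\nu\delta\varphi^2\big).
\end{equation*}
Using $|\varphi|\le M$, Taylor's formula, and then \eqref{convex} and \eqref{delta}, we find
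\begin{equation}\label{strict}
\begin{aligned}
\pm\cN[\Phi\pm B]&=\pm\big(f(\varphi\pm b\varphi)-f(\varphi)\big)-b\Big(f(\varphi)+\frac\kappa2+\nu\delta\varphi^2\Big)\\
&\ge b\Big(\varphi f'(\varphi)-f(\varphi)-\frac\kappa2-\nu\delta M^2-QbM^2\Big)\\
&\ge b\Big(\frac\kappa2-\delta M^2(\nu+QA)\Big)>0.
\end{aligned}
\end{equation}

\emph{Step 3. Comparison.} Fix a sign and $T>0$. The function $Y=\pm(U-\Phi)-B$ attains its maximum over the compact triangle $\{|x|\le ct,\ 0\le t\le T\}$. Suppose that it does so at a point with $|x|<ct$. At that point $t>0$, $\p_xY=0$, $\p_tY\ge0$ and $\p_x^2Y\le0$. In particular $\p_xU=\p_x(\Phi\pm B)$, so the flux terms in $\cN[U]$ and $\cN[\Phi\pm B]$ agree, and
\begin{equation*}
0\le\p_tY-\nu\p_x^2Y=\pm\big(\cN[U]-\cN[\Phi\pm B]\big)<0
\end{equation*}
by \eqref{HJ} and \eqref{strict}. This is impossible. The maximum is thus attained on $|x|=ct$, where $Y\le0$ by \eqref{sides}. Since the sign and $T$ are arbitrary,
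\begin{equation*}
|U-\Phi|\le B\le Ae^{-\lambda t}\quad\text{for }|x|\le ct,\qquad\lambda:=\frac{\delta\kappa}2.
\end{equation*}
For $|x|\ge ct$, \eqref{in} follows from \eqref{out}, because $C_1\le A$ and $\lambda\le\alpha$.
\end{proof}

\begin{Rem}
The same proof gives Theorem \ref{Thm} for a smooth non-convex flux, provided that a profile exists and $f'(\ub_r)<s<f'(\ub_l)$. After the normalization \eqref{normal}, $f$ is then negative on $(\ub_r,\ub_l)$ with simple zeros at the end points. So \eqref{tails} still holds, and only the barrier has to be changed. The function
\begin{equation*}
q(v)=-\kappa f(v)\int_0^v\frac{dz}{f(z)^2},\qquad\ub_r<v<\ub_l,
\end{equation*}
is bounded, has the sign of $v$, and satisfies $qf'-q'f=\kappa$. Define $\Lambda$ by $\Lambda'=q(\varphi)$ and $\max\Lambda=0$, and let $M$ now bound both $|\varphi|$ and $|q|$. Then \eqref{Lambda} holds, and
\begin{equation*}
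\p_xB=b\,q(\varphi),\qquad\nu\p_x^2B=b\big(q'(\varphi)f(\varphi)+\nu\delta q(\varphi)^2\big).
\end{equation*}
Hence the inequalities in \eqref{strict} hold with $(qf'-q'f)(\varphi)=\kappa$ in place of $\varphi f'(\varphi)-f(\varphi)$. No other step uses convexity.
\end{Rem}

\appendix

\section{Proof of Lemma \ref{Lem-periodic}}\label{App}

\begin{proof}
Write $p=p_i$, $w=u_i-\ub_i$ and $V=U_i-\ub_ix$. Since $\p_xV=w$ is periodic with zero average, $V$ is periodic. We start from the usual energy identity, as in \cite[Appendix A]{XYY}. Multiply the equation of $u_i$ by $w$ and integrate over a period. The term $w\,\p_xf(u_i)$ is the derivative of a periodic function and drops out. By the Poincar\'e inequality,
\begin{equation*}
\frac{d}{dt}\int_0^pw^2\,dx=-2\nu\int_0^p(\p_xw)^2\,dx\le-2\alpha_i\int_0^pw^2\,dx,\qquad t>0.
\end{equation*}
As $w$ is bounded, it follows that $\int_0^p|w|\,dx\le\sqrt p\,\|w\|_{L^2(0,p)}\le Ce^{-\alpha_it}$.

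Let $\overline V(t)$ be the average of $V(\cdot,t)$ over a period. Then $|V-\overline V|\le\int_0^p|w|\,dx\le Ce^{-\alpha_it}$. Averaging the equation \eqref{HJ} for $U_i$ and recalling that $f(\ub_i)=0$, we get
\begin{equation*}
\overline V{}'(t)=-\frac1p\int_0^p\big[f(u_i)-f(\ub_i)\big]\,dx=O(e^{-\alpha_it}),\qquad
\overline V(0)=\frac1p\int_0^p\!\!\int_0^xw_{0i}(y)\,dy\,dx.
\end{equation*}
Hence the time integral in \eqref{di} converges and $\overline V(t)=d_i+O(e^{-\alpha_it})$, which proves the lemma.
\end{proof}

\end{document}
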